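# A (5/4 + ε)-Approximation for Ulam Median and Streaming k-Median

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal S_d$ be the set of permutations of $[d]$, viewed as strings. The Ulam distance is $\Delta(x,y)=d-\mathrm{LCS}(x,y)$, and it is computable in time $O(d\log d)$. Given a collection $S$ of $n$ permutations, the *$k$-median* problem asks for $Y\subseteq\mathcal S_d$ with $|Y|\le k$ minimizing
$$\mathrm{cost}(S,Y)=\sum_{x\in S}\Delta(x,Y),\qquad \Delta(x,Y)=\min_{y\in Y}\Delta(x,y).$$
The case $k=1$ is the *Ulam median* problem.

**Previous results.** A factor of 2 is folklore. Chakraborty, Das and Krauthgamer obtained $2-\delta$ for $k=1$, with $\delta\approx 2^{-40}$ [CDK21], and then 1.999 for every fixed $k$ [CDK23]. The main theorem of [CDK23] is a streaming 1.9999995-approximation with $k^2d\,\mathrm{polylog}(nd)$ bits of space, update time $(k\log n)^{O(1)}d\log^2d$, and query time $(k\log (nd))^{O(k)}d^3$. Jaiswal, Kumar and Yadav [JKY25] obtained a factor slightly below 2 in nearly linear time for fixed $k$.

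The best previous polynomial-time factor for $k=1$ is **1.968**, due to Carmel, Das and Nguyen [CDN26]. For a fixed number $m$ of inputs, the best previous factor is $1+(\lfloor m/2\rfloor-1)/m$, which tends to $3/2$ [CDK21, ACC+26]. Every factor below $35/34$ is NP-hard [ACC+26].

**New results.** Fix any $\varepsilon>0$.

**Theorem 1.** Ulam median has a deterministic polynomial-time $(5/4+\varepsilon)$-approximation. The same factor is achieved for $k$-median, with or without a prescribed number of outliers, in deterministic time $n^{O_\varepsilon(k)}d^{O_\varepsilon(1)}$.

**Theorem 2.** There is a randomized one-pass streaming algorithm that stores $O_\varepsilon(k\log^4n)$ weighted input permutations, hence $kd\,\mathrm{polylog}(nd)$ bits, and has update time $(k\log n)^{O(1)}d\log^2d$. With probability at least $1-1/n$, it can output either

- (a) a $(5/4+\varepsilon)$-approximate $k$-median, with query time $(k\log n)^{O_\varepsilon(k)}d^{O_\varepsilon(1)}$; or
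- (b) a $(1+\varepsilon)$-approximate $k$-median, by an exponential-time query that stays within the same space bound.

Compared with [CDK23], the factor drops from 1.9999995 to $5/4+\varepsilon$, and the space becomes linear in $k$. The query in (a) is more expensive: it needs $d^{O_\varepsilon(1)}$ time and working memory, and the exponent is very large.

The proofs rest on two independent results.

**Theorem 3.** For fixed $m$ and $\varepsilon$, a $(5/4+\varepsilon)$-approximate median of $m$ permutations can be found deterministically in time $d^{O_{m,\varepsilon}(1)}$.

**Theorem 4.** For every $\varepsilon>0$ there is $m_0$ such that the following holds for all $m\ge m_0$, all $d$ and all $R$. Let $x_1,\dots,x_m\in\mathcal S_d$ and $\emptyset\ne\mathcal Y\subseteq \mathcal S_d$ satisfy $\Delta(x_i,y)\le R$ for all $i$ and all $y\in\mathcal Y$. Then, for uniform $\sigma\in\{\pm1\}^m$,
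$$\mathbb E_\sigma\max_{y\in\mathcal Y}\frac1m\sum_{i=1}^m\sigma_i\Delta(x_i,y)\le\varepsilon R.$$

Theorem 3 improves the known factor for every fixed $m\ge6$. In Theorem 4, $m_0$ does not depend on $d$. This reduces arbitrarily many inputs to constantly many, with an arbitrarily small loss. Uniform sampling results for $\ell_1$ and Kendall's tau appear in [CK25].

**Borrowed ideas.** Generating candidates from constant-size tuples and evaluating them on a coreset is the scheme of [CDK23]. Our recursive cuts are inspired by the splitters of [SS17], and the top-down rounding follows [GKR00] (see also [BLR25]). Lemma 7 uses multiplicative weights in the manner of [HR10]. The coreset is a variant of [FL11], maintained by merge-and-reduce [HM04].

## 2. Constantly many inputs: proof of Theorem 3

We construct a polynomial-size tree of divide-and-conquer choices that contains a near-optimal alignment. We then round a linear program on this tree.

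Let the inputs be $x_1,\dots,x_m$, with optimal median cost OPT. Assume $m,d\ge2$ and $\varepsilon\le 1$. Put $\theta=\varepsilon/m^4$ and $H=m\lceil\log_2d\rceil$.

### 2.1 The tree

We call the inputs *rows*. Each symbol has one *occurrence* in each row. A *box* is a tuple $(I_1,\dots,I_m)$, where $I_i$ is a contiguous, possibly empty, piece of $x_i$. It is *terminal* if every $|I_i|\le1$. A *cut* chooses a prefix $L_i$ of each $I_i$, which splits the box into a left box and a right box.

A *cut with step $\pi$* of a nonterminal box is specified as follows. The first longest piece $I_p$ is cut after $\lfloor|I_p|/2\rfloor$ symbols, and row $p$ becomes *decided*. The other rows are decided one at a time:

1. Choose an undecided row $j$, a decided row $i$, and an integer $\kappa\ge0$.
2. List, from right to left, the occurrences in $I_j$ of the symbols of $L_i$.
3. Let $L_j$ end at entry number $\kappa\pi+1$ of this list. If there is no such entry, let $L_j$ be empty.

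The *price* of the cut is the sum of the integers $\kappa$ used.

The tree has box nodes and option nodes, and its root is the full box. The options of a nonterminal box are all cuts obeying two restrictions along the path from the root:

- the steps are non-increasing powers of two, each at most $1+m^2d$;
- the total price is at most $B=\lceil(m+2/\theta)H\rceil$.

The children of a cut are its two boxes. The options of a terminal box are the at most $2^m$ subsets of the symbols occurring in it. Such an option *claims* its symbols.

Each cut decreases $\sum_i\lceil\log_2\max(1,|I_i|)\rceil$ in both children, so a path contains at most $H$ cuts. The choices of rows and sides along a path have $2^{O_m(H)}$ possibilities, and so does the monotone sequence of steps. The at most $mH$ integers $\kappa$ have sum at most $B$, which gives $2^{O(mH+B)}$ possibilities. Thus the tree has size $d^{O_{m,\varepsilon}(1)}$.

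A *selection* picks one option at the root and, recursively, one option at each child of a picked cut. Let $Q_a$ be the largest number of occurrences of $a$ in a terminal box whose picked option claims $a$. Put $Q_a=0$ if $a$ is never claimed.

Every selection yields a permutation of cost at most
$$\sum_a(m-Q_a).\tag{1}$$
To see this, assign each claimed symbol $a$ to a box attaining $Q_a$. Order these symbols by the left-to-right order of their boxes, breaking ties arbitrarily, and append the unclaimed symbols. In each row, the occurrences that lie in their symbol's assigned box form a common subsequence with this permutation.

**Lemma 5.** Some selection claims each symbol exactly once and has $\sum_a(m-Q_a)\le(1+\varepsilon)\mathrm{OPT}$.

*Proof.* Fix an optimal median $y^*$ and an optimal alignment of each row with it. Give each occurrence a real *time*, strictly increasing along each row, so that an aligned occurrence of $a$ has time equal to the position of $a$ in $y^*$. A pair of occurrences of the same symbol is *good* if both are aligned, and *bad* otherwise. There are at most $m\cdot\mathrm{OPT}$ bad pairs.

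*One cut.* We claim that for each nonterminal box and each $\pi$, some cut with step $\pi$ separates at most $m^2(\pi-1)$ good pairs and has price at most $m+\lambda/\pi$. Here $\lambda$ is the number of bad pairs it separates, and only pairs inside the box are counted.

Let $\tau_i$ be the time at which $L_i$ ends, with $\tau_i=-\infty$ if $L_i$ is empty. For a decided row $i$ and an undecided row $j$, let $e_{ij}$ be the number of list entries with time greater than $\tau_i$. Row $i$ *offers* row $j$ the prefix given by $\kappa=\lceil e_{ij}/\pi\rceil$. This prefix ends no later than $\tau_i$. Always accept the offer that ends latest among all current offers. Then the times $\tau_i$ are non-increasing in the order of decision, and $L_j$ contains every prefix offered to $j$.

Suppose $i$ is decided before $j$, and consider a good pair in these rows. If it meets $L_j$, its time is at most $\tau_j\le\tau_i$, so it also meets $L_i$. If it meets $L_i$ but not $L_j$, its rank in the list lies in $(e_{ij},\pi\lceil e_{ij}/\pi\rceil]$. There are at most $\pi-1$ such ranks. The first $e_{ij}$ entries belong to separated bad pairs, so $\sum e_{ij}\le\lambda$. This proves the claim.

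*Choosing the steps.* Apply the claim recursively. Let $\Lambda_u$ be the number of bad pairs in box $u$. Give the root weight $w=\Lambda_{\rm root}$. After cutting $u$, divide $w_u$ between its two boxes in proportion to their numbers of bad pairs, giving both weight zero if neither has any. At $u$, use the largest power of two
$$\pi_u\le1+\theta w_u/H.$$
These steps obey the first restriction.

If $u'$ is a box obtained by cutting $u$ and $\Lambda_{u'}>0$, then
$$\frac{\Lambda_{u'}}{w_{u'}}=\frac{\Lambda_u-\lambda_u}{w_u}.$$
Telescoping gives $\sum\lambda_u/w_u\le1$ over the boxes with $\Lambda_u>0$ on any path. Since $\pi_u\ge\theta w_u/(2H)$, every path has price at most $mH+2H/\theta\le B$. So all these cuts are in the tree.

The weights at each depth sum to at most $\Lambda_{\rm root}$. Hence at most $m^2\theta\Lambda_{\rm root}\le\theta m^3\mathrm{OPT}$ good pairs are ever separated. Claim each symbol in a terminal box containing the most occurrences of it. If no good pair of $a$ is separated, then $Q_a$ is at least the number of aligned occurrences of $a$. Every other symbol contributes at most $m$. The total is at most $(1+\theta m^4)\mathrm{OPT}$. ∎

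### 2.2 The linear program

Introduce a variable $p_u\ge0$ for every node, with the following constraints:

- $p_{\rm root}=1$;
- the variables of the options of a box sum to the variable of the box;
- each child of a cut has the same value as the cut;
- for every node $u$ and symbol $a$,
$$\sum_{o\text{ in the subtree of }u,\ o\text{ claims }a}p_o\le p_u.\tag{2}$$

Let $c_u(a)$ be the number of occurrences of $a$ in the box to which node $u$ belongs. Maximize $\sum_a\sum_{o\text{ claims }a}p_oc_o(a)$. By Lemma 5, the optimum is at least $md-(1+\varepsilon)\mathrm{OPT}$.

Round from the top down. At each reached box $u$, independently pick option $o$ with probability $p_o/p_u$.

Fix a symbol $a$ and a node $u$ with $p_u>0$, and condition on reaching $u$. Within the subtree of $u$, let $\mu_u$ be the expected number of claims of $a$. Let $v_u$ be the expected sum of $c_o(a)$ over these claims, and let $Q_u$ be the maximum of these numbers, or 0 if there is no claim. Constraint (2) says that $\mu_u\le1$. We show by induction that
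$$v_u-\mathbb EQ_u\le\tfrac14(c_u\mu_u-v_u).\tag{3}$$

At an option of a terminal box, both sides vanish. At a box, (3) is an average of the inequalities for its options.

At a cut with children $L$ and $R$, each of $c,\mu,v$ is additive, and $Q_u=Q_L+Q_R-\min(Q_L,Q_R)$. The two sides are independent and $\mu_L+\mu_R\le1$. Therefore
$$\mathbb E\min(Q_L,Q_R)\le\min(c_L,c_R)\mu_L\mu_R\le\tfrac14\min(c_L,c_R)(\mu_L+\mu_R)\le\tfrac14(c_L\mu_R+c_R\mu_L).$$
Adding the inequalities for $L$ and $R$ gives (3).

At the root, (3) gives $m-\mathbb EQ_a\le\frac54(m-v_{\rm root})$. Summing over $a$, the expectation of (1) is at most $\frac54(1+\varepsilon)\mathrm{OPT}$.

The distribution of each $Q_a\in\{0,\dots,m\}$ can be computed from the bottom up, even after some choices are fixed. So the method of conditional expectations derandomizes the rounding. Rescaling $\varepsilon$ proves Theorem 3. ∎

## 3. A dimension-free bound: proof of Theorem 4

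We will approximate $\Delta(x_i,y)$ by a sum over symbols. The term for each symbol will depend on $y$ only through one message of $\mathrm{polylog}(m)$ bits, shared by all $i$. A union bound then applies to each symbol separately. To construct the sum, we express the distance as a bipartite vertex cover problem and run constantly many gradient steps, each describable by short messages.

It suffices to prove a bound of $14\varepsilon R$ when $1/\varepsilon\ge 4$ is an integer. We may assume $R\ge1$, since otherwise all distances vanish. Constants in this section may depend on $\varepsilon$ and on accuracy parameters chosen from $\varepsilon$. They never depend on $m,d,R$ or the permutations.

We use the following *covering fact*. A finite family of intervals has a subfamily with the same union that covers each point at most twice. Consequently, if a nonnegative function of total mass $M$ has average at least $\eta$ on every interval of the family, the union has at most $2M/\eta$ points.

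### 3.1 Simple arrays and windows

An *array* is a family of numbers $f_i^y(a)$ indexed by $i\in[m]$, $y\in\mathcal Y$ and $a\in[d]$. It is *$s$-simple* if
$$f_i^y(a)=F(i,a,v^y(a))$$
for a function $F$ and binary *messages* $v^y(a)$ of length at most $s$, such that:

- **(S1)** for each $y$, at most $sR$ messages are nonempty;
- **(S2)** there is a set $\Omega$ of at most $2^sR$ symbols such that $f_i^y(a)$ does not depend on $i$ when $a\notin\Omega$.

Set $F(i,a,v)=0$ for messages $v$ never used at $a$. Then $F(i,a,\cdot)$ is independent of $i$ outside $\Omega$. We always take $s\ge\log_2m$.

An array is *simple* if $s=(\log m)^{O(1)}$. A family of sets is simple if its indicator array is. A pointwise function of constantly many simple arrays is simple. We think of $F$ as a decoder that knows $a$ and everything that does not depend on $y$.

Fix an ordering of the symbols and identify each symbol with its position. A *window system* consists of the integer intervals
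$$W_i^y(a)=(\alpha_i(a),\beta^y(a)],$$
where each map $\alpha_i,\beta^y:[d]\to[d]$ fixes all but $O(R)$ symbols. The left endpoint does not depend on $y$, and the right endpoint does not depend on $i$. For each $i$ and $y$, only $O(R)$ windows are nonempty.

We will twice use the following observation. Fix $a$, $y$, and one nonempty window $W^*=(\alpha^*,\beta]$ of $a$. For the indices with $\alpha_i\le\alpha^*$, the ratios $|W^*|/|W_i|$ are monotone in $\alpha_i$. So $O(1/\eta)$ indices in $[m]$ specify $\alpha^*$ and all these ratios to within $\eta$. Call this the *ratio message*.

**Lemma 6 (lengths).** For constants $\Theta,\eta>0$, there is a simple array with $O(1)$ possible values that approximates $\ln|W_i^y(a)|$ modulo $\Theta$ to within $\eta$ whenever the window is nonempty.

*Proof.* If $\beta^y(a)=a$, send nothing, since the decoder then knows the windows. Otherwise, report if all windows are empty. If they are not, let $W^*$ be the shortest nonempty one. Send its ratio message and $\ln|W^*|$ modulo $\Theta$, to accuracy $\eta$.

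Put $r_i=|W^*|/|W_i|$. If the decoded ratio is at least $1/2$, use $|W_i|=|W^*|/r_i$. Otherwise use $|W_i|=(\alpha^*-\alpha_i)/(1-r_i)$. For small $\eta$, the logarithm is recovered modulo $\Theta$ to within an absolute constant times $\eta$. Round the answer to a multiple of $\eta$, and rescale $\eta$.

The answer depends on $i$ only through $\alpha_i(a)$. So (S2) holds with $O(mR)$ exceptions. ∎

**Lemma 7 (densities).** Let $A_i^y$ and $B_i^y$ be simple sets. Define
$$g_i^y(a)=\frac{|B_i^y\cap W_i^y(a)|}{|W_i^y(a)|}$$
if $a\in A_i^y$ and the window is nonempty, and $g_i^y(a)=0$ otherwise. Call a window *live* if $g_i^y(a)>0$. Assume:

> **(Spread)** For each $y$ and each interval $J$, only $O(|J|)$ symbols have, for some $i$, a live window contained in $J$.

Then for every constant $\eta>0$ there is a simple array $\hat g$ with $\sum_a|\hat g_i^y(a)-g_i^y(a)|\le\eta R$ for all $i,y$.

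*Proof.* Let $f$ be the indicator of $B$, with associated data $F,v,s,\Omega$, and let $\eta$ be small. We decode the averages of $f$ over the windows, and then multiply by the indicator of $A$.

For each $y$, the error will be at most an absolute constant times $\eta$, for all $i$, at all but $\eta R$ symbols. All outputs will lie in $[0,1]$ and vanish on empty windows. Since only $O(R)$ windows are nonempty for each $i,y$, rescaling $\eta$ then gives the lemma.

Pad the line to a power-of-two length with zeros and empty messages. A *cell* is a dyadic interval.

**Step 1: a predictor for each cell.** A *predictor* is a collection of functions $\hat F_i(t)$ of one of two kinds. The *default* predictor is $\hat F_i(t)=F(i,t,\emptyset)$. A finite list of pairs $(j,\xi)\in[m]\times\{\pm1\}$ defines the predictor
$$\hat F_i(t)=\sum_vp_t(v)F(i,t,v),\qquad p_t(v)\propto\exp\Big(\eta\sum_{(j,\xi)}\xi F(j,t,v)\Big).$$
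Here $p_t$ is a probability distribution on the strings of length at most $s$. Every predictor is independent of $i$ outside $\Omega$.

Fix $y$. We assign to each cell $I$ a predictor satisfying
$$|\mathrm{avg}_I(f_i^y-\hat F_i)|\le\eta\quad\text{for all }i.\tag{4}$$
Call a cell *dense* if more than an $\eta$ fraction of its messages are nonempty. A cell contained in no dense cell uses the default predictor.

At each maximal dense cell, start an empty list and process the subtree from the top down. Each lower cell inherits its parent's list. While (4) fails at the current cell for some $i$, append $(i,\xi)$, where $\xi$ is the sign of the discrepancy. Starting a list and appending a pair are both called *events* at that cell.

Give position $t$ the nonnegative potential $-\ln p_t(v^y(t))$, which is initially at most $s+1$. By Hoeffding's lemma, appending $(i,\xi)$ changes it by at most
$$-\eta\xi\big(f_i^y(t)-\hat F_i(t)\big)+\eta^2/8.$$
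So an append at $I$ decreases the total potential by at least $\frac78\eta^2|I|$. The maximal dense cells have total length at most $sR/\eta$. Hence the process terminates, and
$$\sum_{\rm events}|\text{cell of the event}|=O(s^2R).\tag{5}$$
The predictor of a cell is determined by the events at the cells containing it.

**Step 2: few events are near a typical symbol.** For a symbol $a$ with a live window, let $W^*=(\alpha^*,\beta]$ be its shortest live window. Put $C=4/\eta^2$. A cell $I$ is *near* $a$ if
$$|I|\ge|W^*|/C\quad\text{and}\quad\mathrm{dist}(\alpha^*,I)\le C|I|.$$
Ancestors of near cells are near. If $I$ is near $a$, then $W^*$ lies within distance $2C|I|$ of $I$. By (Spread), $I$ is therefore near $O(|I|)$ symbols. By (5), there is a threshold $T=O(s^2)$, independent of $y$, such that all but $\eta R/2$ symbols have at most $T$ events at near cells.

**Step 3: landmarks.** Consider all functions $\chi=\mathbf 1_\Omega\hat F_i$, where the predictor is the default one or has a list of length at most $T$. There are $2^{O(s^3)}$ such functions, and they do not depend on $y$.

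For each $\chi$, declare the root cell a *landmark*. Going downward, declare a cell a landmark if its $\chi$-average differs by more than $\eta$ from that of its nearest landmark ancestor for $\chi$. Stopping the dyadic martingale of $\chi$ at successive landmarks gives orthogonal increments. So the non-root landmarks of $\chi$ have total length at most $\|\chi\|_2^2/\eta^2\le|\Omega|/\eta^2$.

Over all $\chi$, this total is $2^{O(s^3)}R$. As in Step 2, all but $\eta R/2$ symbols are near at most $2^{O(s^3)}$ landmarks. Call a symbol *exceptional* if it violates this bound or the bound of Step 2.

For a cell $I$, let $I^+$ be the smallest cell containing $I$ that is a landmark for some function. For every $\chi$, the cells $I$ and $I^+$ lie in the same smallest $\chi$-landmark. Hence
$$|\mathrm{avg}_I\chi-\mathrm{avg}_{I^+}\chi|\le2\eta.\tag{6}$$

**Step 4: the messages.** For each symbol $a$, use the first applicable case. A nonempty message begins by naming its case.

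(i) Suppose $\beta^y(a)=a$, and every interval ending at $a$ has at most an $\eta$ fraction of nonempty messages $v^y$. Send nothing. The decoder averages the default predictor over the known windows. By the covering fact, this case applies to all but $O(sR)$ symbols, which gives (S1).

(ii) Suppose $\alpha_i(a)=a$ for all $i$, and every interval starting at $a+1$ has at most an $\eta$ fraction of its points in $\Omega$. Then all $m$ windows coincide, and their averages agree to within $\eta$. Send one rounded average, or 0 if the window is empty. This condition does not depend on $y$, and it holds for all but $O(mR+2^sR)$ symbols. If such a symbol falls under (i), all its windows are empty. This gives (S2).

(iii) Suppose $a$ is exceptional or has no live window. Tell the decoder to output 0 for all $i$.

(iv) Otherwise, send the ratio message of $W^*$. Windows shorter than $W^*$ are not live, and the decoder outputs 0 for them. Every other window is the disjoint union of $W^*$ and $U_i=(\alpha_i,\alpha^*]$. It suffices to recover the averages over $W^*$ and over those $U_i$ with $|U_i|\ge\eta|W^*|$. For shorter $U_i$, any estimate in $[0,1]$ causes error at most $\eta$.

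A nonempty interval $U$ can be covered, except for an $\eta$ fraction, by at most $4/\eta$ equal cells inside it, each of length at least $\eta|U|/4$. Indeed, use all cells inside $U$ whose length is the largest power of two not exceeding $\max(1,\eta|U|/2)$. Call these the *tiles* of $U$. The tiles of $W^*$ are near $a$, and so are the tiles of each $U_i$ with $|U_i|\ge\eta|W^*|$.

*The intervals $U_i$.* The decoder knows their $O(m)$ tiles. For each event at a near cell containing one of these tiles, send the content of the event. Also send the indices of the two tiles inside that cell that reach furthest left and furthest right. A tile lies in the cell exactly when it lies in the hull of those two. The decoder thus recovers the predictor of every near tile, and (4) gives the required averages.

*The interval $W^*$.* The decoder does not know these tiles. For each tile $I$, send three items:

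- its predictor, whose list has length at most $T$;
- the number $\mathrm{avg}_I(\mathbf 1_{\Omega^c}\hat F_i)$, which is independent of $i$, to accuracy $\eta$;
- a name for $I^+$.

To name $I^+$, list the landmarks $I'$ with $\mathrm{dist}(\alpha^*,I')\le C|I'|$ by decreasing length, breaking ties from left to right. The decoder knows this list. Every entry up to $I^+$ is near $a$, so the rank of $I^+$ has $O(s^3)$ bits. By (4) and (6), the decoder obtains $\mathrm{avg}_If_i^y$ to within $4\eta$ for every $i$.

All messages have length $O(s^3)$, so the resulting array is simple. ∎

### 3.2 The distance as a vertex cover problem

Add a common first symbol and a common last symbol to all permutations, and let $d$ denote the new length. Distances are unchanged. Let $y=y(\sigma)$ attain the maximum in Theorem 4. For all $i,y$, fix a longest common subsequence $M_i^y$ of $x_i$ and $y$, viewed as a set. It contains the two new symbols and misses at most $R$ symbols.

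**Anchors.** Choose $r=1/\varepsilon$ independent uniform indices $j\in[m]$, called *anchors*. For fixed $y$, let $q_a$ be the fraction of indices $i$ with $a\in M_i^y$. The expectation over the anchors of $\mathrm{avg}_i|M_i^y\setminus\bigcup_jM_j^y|$ is
$$\sum_aq_a(1-q_a)^r\le\frac1r\sum_a(1-q_a)\le\varepsilon R.$$
Fix anchors for which this bound holds on average over $\sigma$.

**Classes.** Fix $i$ and an anchor $j$. For each $y$, the set $M_i^y\cap M_j^y$ is a common subsequence of $x_i$ and $x_j$ that misses at most $2R$ symbols. Choose one of these sets. While another has more than $\varepsilon^2R$ symbols outside the chosen sets, choose it too. At most $1+2/\varepsilon^2$ sets are chosen. Pad to this number by repetition.

Index the chosen sets by a constant-size set $\mathcal C$ of *classes*. For $c\in\mathcal C$, let $j(c)$ be its anchor, and let $\mathrm{pos}_c$ denote position in $x_{j(c)}$. Let $X_c$ be the chosen set, which depends only on $i$. Let $Y_c=M_{j(c)}^y$, which depends only on $y$.

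The set $P_c=X_c\cap Y_c$ misses at most $3R$ symbols, and it has the same order in $x_i$, $y$ and $x_{j(c)}$. On average over $i$ and $\sigma$, we have $|M_i^y\setminus\bigcup_cP_c|\le2\varepsilon R$.

**Monotone maps.** Fix an ordered pair of classes $(c,c')$. Let $(w,P,P')$ be either $(x_i,X_c,X_{c'})$ or $(y,Y_c,Y_{c'})$, and write $\le_w$ for the order in $w$. Define
$$\varphi_w(t)=\max\{\mathrm{pos}_{c'}(b):b\in P',\ b\le_wa\text{ for some }a\in P\text{ with }\mathrm{pos}_c(a)\le t\},$$
$$\psi_w(u)=\min\{t:\varphi_w(t)\ge u\}.$$
These are nondecreasing maps $[d]\to[d]$ that fix $1$ and $d$. For $a\in P$ and $b\in P'$, with $t=\mathrm{pos}_c(a)$ and $u=\mathrm{pos}_{c'}(b)$,
$$b\le_wa\iff u\le\varphi_w(t)\iff\psi_w(u)\le t.\tag{7}$$
For $a\in P\cap P'$,
$$\varphi_w(\mathrm{pos}_c(a))=\mathrm{pos}_{c'}(a),\qquad\psi_w(\mathrm{pos}_{c'}(a))=\mathrm{pos}_c(a).\tag{8}$$

Call $t$ *irregular* for such a map $\varphi$ if $|\varphi(t')-\varphi(t)|>K|t'-t|$ for some $t'$, and *regular* otherwise. By (8), each map takes at least $d-4R$ values. Therefore $\sum_t(\varphi(t)-\varphi(t-1)-1)_+\le4R$. By the covering fact, each map has at most $16R/(K-1)$ irregular positions. Choose the constant $K$ so that the $4|\mathcal C|^2$ maps have at most $\varepsilon R$ irregular positions in total.

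Let $N=N_i^y$ be $\bigcup_cP_c$ with the symbols at irregular positions removed. Here positions refer to $\mathrm{pos}_c$ for $\varphi$ and to $\mathrm{pos}_{c'}$ for $\psi$.

The sets $P_c$ and $N$ are simple. Indeed, they are Boolean combinations of constantly many sets of size $O(R)$, each depending only on $i$ or only on $y$. A set of the first kind needs no messages and has $|\Omega|=O(mR)$. A set of the second kind needs only a one-bit message at each of its members.

**The graph.** Let $G=G_i^y$ be the bipartite graph on two copies of $N$, with an edge $(a,b)$ when $a<_{x_i}b$ and $b<_ya$. Let $\nu$ be its maximum matching size, which by König's theorem is also its minimum vertex cover size.

The edge relation is a strict partial order on $N$, and its antichains are the common subsequences. By the matching form of Dilworth's theorem [Ful56], the largest antichain has size $|N|-\nu$. Hence $\nu\le R$ and
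$$0\le(d-|N|+\nu)-\Delta(x_i,y)\le|M_i^y\setminus N|.\tag{9}$$
The right side is at most $3\varepsilon R$ on average over $i$ and $\sigma$.

Symbols in $\bigcap_cP_c$ are isolated in $G$. Let $Z$ consist of both copies of the other symbols of $N$. Then $Z$ is simple and $|Z|\le C_0R$, where $C_0=6|\mathcal C|$.

**Neighborhoods are windows.** Assign each symbol of $N$ to the first class $c$ for which it lies in $P_c$. Fix $(c,c')$ and write $x=x_i$. For any symbols $a,b$, with $t=\mathrm{pos}_c(a)$ and $u=\mathrm{pos}_{c'}(b)$, put
$$W(a)=(\varphi_x(t),\varphi_y(t)],\qquad W'(b)=[\psi_y(u),\psi_x(u)).$$
By (8), $W$ is a window system in the order of $x_{j(c')}$, and $W'$ is a window system in the reversed order of $x_{j(c)}$. If $a$ has class $c$ and $b$ has class $c'$, then (7) gives
$$(a,b)\in G\iff u\in W(a)\iff t\in W'(b).\tag{10}$$

Consider such an edge. Comparing the regular position $t$ with $\psi_x(u)$ and with $\psi_y(u)-1$ gives
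$$u-\varphi_x(t)\le K(\psi_x(u)-t),\qquad\varphi_y(t)-u\le K(t-\psi_y(u)+1).$$
Comparing the regular position $u$ with $\varphi_x(t)$ and with $\varphi_y(t)+1$ gives
$$\psi_x(u)-t\le K(u-\varphi_x(t)),\qquad t-\psi_y(u)\le K(\varphi_y(t)+1-u).$$
All these positions lie in $[d]$, because $u>1$ and $t<d$. Adding each pair of inequalities yields
$$\frac1{2K}\le\frac{|W(a)|}{|W'(b)|}\le2K.\tag{11}$$

Now fix $y$ and an interval $J$. Suppose that, for some $i$, the symbol $a$ has such an edge and $W(a)\subseteq J$. Then $|t-\psi_y(u)|\le2K|J|$ for some $u\in J$ that is regular for $\psi_y$. The map $\psi_y$ does not depend on $i$, and its values at regular points of $J$ differ by at most $K|J|$. So there are only $O(|J|)$ such symbols $a$. The same argument, using $\varphi_y$, applies to $W'$. Thus **(Spread) holds for both systems**, whenever Lemma 7 is applied to subsets of the two classes.

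### 3.3 A simple separating direction

Give each edge $(a,b)$ the weight $1/|W(a)|$, using the window for the classes of its endpoints. By (10) and (11), all weighted degrees are at most $C_1=2K|\mathcal C|$.

Let $z$ assign values in $[0,1]$ to both copies of the symbols, and suppose both of its arrays are simple. Round these values up to multiples of $\varepsilon$. An edge is *violated* if its rounded endpoint values sum to less than 1. So a violated edge has $z_a+z_b\le1-\varepsilon$, and every other edge has $z_a+z_b\ge1-2\varepsilon$.

Let $g$ be the weighted degree vector of the violated edges, and let $\omega$ be their total weight.

**Lemma 8.**

- (a) There is $\delta>0$, depending only on $\varepsilon$, such that $\omega\ge\delta R$ whenever the violated edges contain a matching of size at least $\varepsilon R$.
- (b) For every constant $\eta>0$ there is a simple $\hat g$ with $\|\hat g-g\|_1\le\eta R$ for all $i,y$.

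*Proof.* (a) Pass to a submatching of size $\mu=\Omega(R)$ whose edges all have the same classes $(c,c')$ and the same rounded values. Let $B_0$ be its set of right endpoints. Every edge from one of its left endpoints to $B_0$ is violated.

By (7), a window $W(a)$ with $a\in P_c$ contains no symbol of $P_c\cap P_{c'}$, since $P_c$ has the same order in $x_i$ and $y$. So the union of these windows has at most $6R$ points. By the covering fact, those windows in which $B_0$ has density at most $\mu/(24R)$ together contain at most $\mu/2$ points of $B_0$.

Each matched $a$ has its partner in $W(a)$. Hence at least $\mu/2$ left endpoints have weighted degree at least $\mu/(24R)$ into $B_0$. This gives $\omega\ge\mu^2/(48R)=\Omega(R)$.

(b) Treat each pair $(c,c')$ separately. Apply Lemma 6 to $W$ and $W'$, with $\Theta=2\ln(2K)+2$ and accuracy $\eta'<1/2$. Split the left vertices of class $c$ and the right vertices of class $c'$ into constantly many simple sets, according to the rounded value of $z$ and the decoded logarithm.

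Consider a left part $A$ and a right part $B$ whose rounded values sum to less than 1. Their contribution to $g(a)$, for $a\in A$, is $|B\cap W(a)|/|W(a)|$. Lemma 7 approximates this quantity.

For an edge between $A$ and $B$, the two decoded values determine $\ln(|W'(b)|/|W(a)|)$ modulo $\Theta$ to within $2\eta'$. By (11), this logarithm lies in $[-\Theta/2+1,\Theta/2-1]$, so the modulus causes no ambiguity. Thus there is a constant $\kappa_{A,B}\le e^{\Theta/2}$ such that the contribution to $g(b)$, for $b\in B$, is within a factor $e^{\pm2\eta'}$ of
$$\kappa_{A,B}\,\frac{|A\cap W'(b)|}{|W'(b)|}.$$
Lemma 7 approximates this quantity too.

Since $\|g\|_1\le C_0C_1R$, we can first choose $\eta'$ so that the multiplicative errors total at most $\eta R/2$. We then choose the accuracy in the constantly many applications of Lemma 7 so that their errors total at most $\eta R/2$. ∎

### 3.4 Constantly many gradient steps

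Set
$$\lambda=\frac{\varepsilon}{4C_1},\qquad\gamma=\min\Big\{\frac\varepsilon{C_0},\lambda\varepsilon^2\delta\Big\},\qquad\eta=\gamma\varepsilon,\qquad L=\Big\lceil\frac1{\gamma\varepsilon}\Big\rceil.$$
Start with $z_0=0$. Given $z_\ell$, let $g_\ell,\omega_\ell,\hat g_\ell$ be as in Lemma 8. On $Z$, define
$$z_{\ell+1}=\mathrm{clip}_{[0,1]}(z_\ell+\lambda\hat g_\ell-\gamma\mathbf 1),$$
and put $z_{\ell+1}=0$ elsewhere. Since $L$ is constant, all of $z_0,\dots,z_L$ are simple.

Fix $i,y$. Let $z^*$ be the indicator of a minimum vertex cover, which is supported on $Z$. Put $\Phi_\ell=\|z_\ell-z^*\|_2^2$. The definition of a violated edge and the degree bound give
$$\langle g_\ell,z^*-z_\ell\rangle\ge\varepsilon\omega_\ell,\qquad\|g_\ell\|_2^2\le2C_1\omega_\ell.$$
Clipping does not increase the distance to $z^*$. Using $\hat g_\ell$ instead of $g_\ell$ changes $\Phi_{\ell+1}$ by at most $2\lambda\eta R$. Therefore
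$$\begin{aligned}\Phi_{\ell+1}&\le\Phi_\ell-2\lambda\varepsilon\omega_\ell-2\gamma(\|z_\ell\|_1-\nu)+4\lambda^2C_1\omega_\ell+2\gamma^2C_0R+2\lambda\eta R\\&\le\Phi_\ell-\lambda\varepsilon\omega_\ell-2\gamma(\|z_\ell\|_1-\nu)+4\gamma\varepsilon R.\end{aligned}$$
Let $\bar z$ and $\bar\omega$ be the averages over $0\le\ell<L$. Since $\Phi_0=\nu\le R$, summing gives
$$\lambda\varepsilon\bar\omega+2\gamma(\|\bar z\|_1-\nu)\le5\gamma\varepsilon R.$$

It follows that $\|\bar z\|_1\le\nu+3\varepsilon R$ and $\bar\omega\le7\gamma R/(\lambda\varepsilon)\le7\varepsilon\delta R$. So at most a $7\varepsilon$ fraction of the rounds have $\omega_\ell\ge\delta R$. In every other round, Lemma 8(a) shows that a maximum matching has at least $\nu-\varepsilon R$ unviolated edges, whence $\|z_\ell\|_1\ge\nu-3\varepsilon R$. Thus $\big|\|\bar z\|_1-\nu\big|\le10\varepsilon R$.

Let $e_i^y(a)\in[0,3]$ be $\mathbf 1[a\notin N]$ plus the values of $\bar z$ on the two copies of $a$. This array is simple. By (9),
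$$\mathbb E_\sigma\,\mathrm{avg}_i\Big|\Delta(x_i,y)-\sum_ae_i^y(a)\Big|\le13\varepsilon R.\tag{12}$$

### 3.5 Completing the proof

Let $F,v,s,\Omega$ be the data of the simple array $e$. Put
$$D(a,v)=\frac1m\sum_i\sigma_i\big(F(i,a,v)-F(i,a,\emptyset)\big).$$
The values $F(i,a,\emptyset)$ do not depend on $\sigma$, so
$$\mathbb E\,\frac1m\sum_i\sigma_i\sum_ae_i^y(a)=\mathbb E\sum_aD(a,v^y(a)).$$
By (S1), the last sum has at most $sR$ nonzero terms.

For $a\notin\Omega$ we have $|D(a,v)|\le3|\mathrm{avg}_i\sigma_i|$. These symbols contribute at most $3sR/\sqrt m$ in expectation.

For each fixed $a\in\Omega$ and each fixed $v$, Hoeffding's inequality gives
$$\Pr\big[|D(a,v)|>m^{-1/3}\big]\le2e^{-m^{1/3}/18}.$$
There are at most $2^{2s+1}R$ such pairs $(a,v)$, and $|D|\le3$. So the symbols in $\Omega$ contribute at most
$$sRm^{-1/3}+6\cdot2^{2s+1}R\,e^{-m^{1/3}/18}.$$

Since $s=(\log m)^{O(1)}$, with constants depending only on $\varepsilon$, the two contributions total at most $\varepsilon R$ for $m\ge m_0(\varepsilon)$. Together with (12), this proves Theorem 4. ∎

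## 4. Sampling and the proof of Theorem 1

**Lemma 9.** For every $\varepsilon\in(0,1)$ there is $m=m(\varepsilon)$ with the following property. Let $\mathcal D$ be a distribution on $\mathcal S_d$, let $y^*\in\mathcal S_d$, and put $r=\mathbb E_{x\sim\mathcal D}\Delta(x,y^*)$. Draw $m$ independent samples from $\mathcal D$. With probability at least $\varepsilon/4$, for every $\rho\in[1,2]$, every $\rho$-approximate median $y$ of the sample satisfies
$$\mathbb E_{x\sim\mathcal D}\Delta(x,y)\le(\rho+2\varepsilon)r.$$

*Proof.* The case $r=0$ is trivial. Otherwise, put $\eta=\varepsilon^2/152$ and take $m$ from Theorem 4 with accuracy $\eta^2$. Define
$$\mathcal Y=\{y:\Delta(y,y^*)\le6r\},\qquad\ell_y(x)=\Delta(x,y)-\Delta(x,y^*),$$
$$\Gamma=\max_{y\in\mathcal Y}\big(\mathbb E_{\mathcal D}\ell_y-\mathrm{avg}_i\ell_y(x_i)\big)\ge0.$$
Note that $|\ell_y|\le6r$ for $y\in\mathcal Y$. The standard symmetrization inequality gives
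$$\mathbb E\Gamma\le2\,\mathbb E\max_{y\in\mathcal Y}\mathrm{avg}_i\,\sigma_i\ell_y(x_i).$$

Replace each $x_i$ with $\Delta(x_i,y^*)>r/\eta$ by $y^*$. By Markov's inequality, this changes the expected maximum by at most $12\eta r$. The terms $\sigma_i\Delta(x_i,y^*)$ have mean zero. So Theorem 4, with $R=(6+1/\eta)r$, bounds the new expected maximum by $7\eta r$. Thus $\mathbb E\Gamma\le38\eta r$.

By Markov's inequality, with probability at least $1-\frac1{1+\varepsilon}-\frac\varepsilon4\ge\frac\varepsilon4$, we have both
$$\mathrm{avg}_i\Delta(x_i,y^*)\le(1+\varepsilon)r\quad\text{and}\quad\Gamma\le\varepsilon r.$$
In this event, a $\rho$-approximate sample median $y$ has $\Delta(y,y^*)\le(1+\rho)(1+\varepsilon)r\le6r$. Hence $y\in\mathcal Y$, and
$$\mathbb E_{\mathcal D}\Delta(x,y)\le r+(\rho-1)(1+\varepsilon)r+\varepsilon r\le(\rho+2\varepsilon)r.\qquad∎$$

Let $\mathcal A$ be a deterministic $\rho$-approximation algorithm for $m$ inputs, where $\rho\le2$. For a set $P$ of permutations, define the candidate set
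$$X(P)=\{\mathcal A(T):T\in P^m\}.$$
Suppose $P$ has positive weights, and costs are weighted accordingly. Apply Lemma 9 to the weighted distribution on each cluster of an optimal solution. This gives
$$\min_{Y\subseteq X(P),\,|Y|\le k}\mathrm{cost}(P,Y)\le(\rho+2\varepsilon)\,\mathrm{OPT}(P).\tag{13}$$

**Proof of Theorem 1.** Take $\mathcal A$ from Theorem 3. Compute the at most $n^m$ candidates in $X(S)$, and try every subset of size at most $k$. Apply (13) and rescale $\varepsilon$. With outliers, apply (13) to the points kept by an optimal solution, and evaluate each candidate solution after discarding its furthest points. ∎

## 5. Streaming: proof of Theorem 2

As in [CDK23], the stream $S$ is fixed in advance and $n$ is known. We may assume $k\le n$. Let $\mathcal F$ consist of one optimal solution $Y^*$ and all nonempty subsets of $X(S)$ of size at most $k$. Then $\ln|\mathcal F|=O(mk\log n)$. The algorithm uses only this size bound and never constructs $\mathcal F$.

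**Reducing a weighted set.** Let $Q\subseteq S$ have weights $w$, and let $\zeta\in(0,1)$. Single-swap local search gives a constant-factor approximation for metric $k$-median with centers in $Q$ [AGK+04]. Restricting centers to $Q$ loses at most a factor of 2. We thus obtain $A\subseteq Q$ with $|A|\le k$ and
$$V:=\mathrm{cost}(Q,A)=O(\mathrm{OPT}(Q)).$$
Let $a(x)$ be the center nearest to $x$, and let $W_a$ be the weight of the cluster of $a$. If $V=0$, return $A$ with these weights.

Otherwise, draw $b=O(\zeta^{-2}mk\log n)$ independent samples with probabilities
$$p(x)=\frac{w(x)\Delta(x,a(x))}{2V}+\frac{w(x)}{2|A|W_{a(x)}}.$$
Give each sample the weight $w(x)/(bp(x))$. With probability at least $1-n^{-3}$, both of the following hold.

1. The sampled weight in each cluster is at most $(1+\zeta)W_a$. This follows from a Chernoff bound, since its mean is $W_a$ and each sample contributes at most $2kW_a/b$.
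2. For every $Y\in\mathcal F$, the weighted sample estimates
$$\sum_xw(x)\big(\Delta(x,Y)-\Delta(a(x),Y)\big)\in[-V,V]$$
to within $\zeta V$. This follows from Hoeffding's inequality and a union bound, since each sample contributes at most $2V/b$ in absolute value.

Divide the sample weights by $1+2\zeta$. Add each center $a$ with the weight that restores its cluster's total to $W_a$. This weight is positive by item 1.

The new cost of $Y$ equals $\sum_aW_a\Delta(a,Y)$ plus the scaled estimate from item 2. It therefore differs from $\mathrm{cost}(Q,Y)$ by at most $3\zeta V=O(\zeta)\,\mathrm{cost}(Q,Y)$.

**Maintaining the summary.** Take $\zeta=\Theta(\varepsilon/\log n)$. Buffer $b$ inputs to form a level-0 set. Whenever two sets have the same level, reduce their union to one set at the next level.

There are $O(\log n)$ levels and at most $n$ reductions. So with probability at least $1-1/n$, the union $P$ of the stored sets and the buffer preserves the cost of every $Y\in\mathcal F$ to within a factor $1\pm\varepsilon$. Its size is $O(b\log n)=O_\varepsilon(k\log^4n)$.

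A reduction preserves total weight and shrinks the smallest weight by at most a factor $O(b)$. Hence weights can be stored to sufficient precision in $\mathrm{polylog}(nd)$ bits. Local search can recompute distances as needed, and it uses $(k\log n)^{O(1)}\log d$ distance computations. This gives the stated space and update time.

**The query.** Output the subset $\hat Y\subseteq X(P)$ of size at most $k$ that has the least cost on $P$. Since $P\subseteq S$, we have $\hat Y\in\mathcal F$. By (13),
$$(1-\varepsilon)\,\mathrm{cost}(S,\hat Y)\le\mathrm{cost}(P,\hat Y)\le(\rho+2\varepsilon)\,\mathrm{cost}(P,Y^*)\le(\rho+2\varepsilon)(1+\varepsilon)\,\mathrm{OPT}(S).$$

For (a), take $\mathcal A$ from Theorem 3. There are at most $|P|^{mk}$ solutions to try, which gives the stated query time.

For (b), let $\mathcal A$ find an exact median of its $m$ inputs by exhaustive search, so that $\rho=1$. This needs $O_\varepsilon(d\log d)$ bits, and candidates can be recomputed when needed.

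Rescaling $\varepsilon$ completes the proof. ∎
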